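\documentclass{article}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\paragraph*{{\bf #1}}}
\newcommand{\last}{\operatorname{end}}

\title{The Price of Stability of Information-Sharing in Social Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the information-sharing model of Kleinberg and Ligett, people want their news to reach many friends and no enemies, and a network is $k$-stable if no $k$ people can all gain by rearranging their links. We determine how much welfare must be given up to achieve $k$-stability, for every $k$ and for both standard measures of welfare. For total utility, the price of stability was known to be $1$ for $k\le 3$, and a tight bound for larger $k$ was posed as an open question. We show that it is exactly $6/5$ for $k=4$ and exactly $2$ for every $k\ge5$. For the number of components, it is exactly $4/3$ for $k=3$ and $\Theta(\log n)$ for every $k\ge4$. Thus coalitions of five people can impose the same worst-case losses as coalitions of unlimited size. The lower bounds come from a general theorem showing that a vanishing fraction of the population can force prescribed large groups to appear in every stable network.
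\end{abstract}

\section{Introduction}

Many models of group formation ask for outcomes that no coalition wants to overturn. Since it is hard for many people to act together, it is natural to protect an outcome only against small coalitions. One then hopes for something in return. If fewer deviations have to be ruled out, more outcomes are stable, and some of them should be close to socially optimal. The hope seems especially reasonable when groups are large. Five people who belong to communities of a million will never leave to start a community of their own, and when they move between communities they barely change anyone's welfare.

We show that in a basic model of information-sharing this hope is justified up to a precise coalition size, and fails completely beyond it.

\xhdr{A Model of Information-Sharing}
We use the model of Kleinberg and Ligett \cite{KL}. An {\em instance} is a set of $n$ nodes in which every pair are either {\em friends} or {\em enemies}; the enemy pairs form the {\em conflict graph} $H$. The nodes build a network, and gossip carries each node's information throughout its connected component. A node's utility is $-\infty$ if its component contains one of its enemies, and is otherwise the number of other nodes in the component. In a {\em $k$-defection}, at most $k$ nodes create all edges among themselves, and each deletes any subset of its other edges. A network is {\em $k$-stable} if no $k$-defection strictly benefits all its participants. Such networks exist for every $k$ \cite{KL}.

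There are two measures of welfare. One is the {\em total utility} of the nodes, which is compared with the maximum over all networks. The other is the {\em number of components}, which is compared with the chromatic number $\chi(H)$. For either measure, the {\em price of stability} of an instance is the factor by which its best $k$-stable network falls short of the benchmark. We are interested in the supremum of this factor over all instances, or over instances with at most $n$ nodes when the supremum is infinite.

\xhdr{Our Results: The Price of Stability}
Our main theorem settles every case.

\begin{theorem}\label{thm:main}
The price of stability of $k$-stable networks is as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $k=2$ & $k=3$ & $k=4$ & every $k\ge5$\\ \hline
Total utility & $1$ & $1$ & $6/5$ & $2$\\
Number of components & $1$ & $4/3$ & $\Theta(\log n)$ & $\Theta(\log n)$
\end{tabular}
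\end{center}
\end{theorem}

The three entries equal to $1$ are due to Kleinberg and Ligett. Their results place the remaining entries of the first row between $6/5$ and $2$, and they asked for the tight bound. They place the remaining entries of the second row between $4/3$ and $O(\log n)$, with a logarithmic lower bound only for $k=n$.

The change between $k=4$ and $k=5$ is sharper than the ratios suggest. For $k=4$, some stable network always comes within an additive $8/3$ per person of the optimum, so stability is essentially free when groups are large. For $k=5$, there are instances with arbitrarily high optimal utility per person in which every stable network loses almost half of it.

\xhdr{Our Results: Forcing Large Groups}
If $k$ may grow with the instance, lower bounds are easy to find. One plants cliques of friends that are somewhat larger than the optimal groups and cut across them, and these cliques defect one after another. For fixed $k$ the planted cliques are harmless, since there is no way for them to get started.

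Our main tool, Theorem~\ref{thm:force}, removes this obstacle. We take many copies of an instance and add a comparatively tiny set of auxiliary nodes, shared by all the copies. If a planted clique is missing from some copy, the auxiliary nodes single out such a copy and lure away the current companions of the clique's members. The members are left in small groups, from which they assemble one at a time. So a network in which any planted clique is missing cannot be stable.

For this to work, an event in one large group has to control many nodes in much smaller groups. We build gadgets called {\em relays} for the purpose. With five-person defections a relay can duplicate a signal, and a planted clique needs only a logarithmic advantage in size over its competitors. With four-person defections a different relay works, given an advantage of a constant factor. That is enough to fragment the network, though not to halve its utility.

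\xhdr{Organization of the Paper}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:partitions} restates stability in terms of partitions. Section~\ref{sec:relays} constructs the relays and Section~\ref{sec:force} proves the forcing theorem. Sections~\ref{sec:utility} and~\ref{sec:components} establish the two rows of Theorem~\ref{thm:main}.

\section{Related work}\label{sec:related}

\xhdr{Coloring Games}
The model is closely tied to the coloring game of Panagopoulou and Spirakis \cite{PS}, in which each vertex of $H$ wants to be in a large color class. Escoffier, Gourv\`es and Monnot \cite{EGM} bound the number of colors in the worst Nash and strong equilibria of that game. Ducoffe, Mazauric and Chaintreau \cite{DMC} study bounded coalitions, including the total utility of the worst equilibrium. A lower bound for the worst equilibrium requires one bad stable outcome, whereas we have to exclude every good one. Our proofs also determine the price of stability of the coloring game (Remarks~\ref{rem:u} and~\ref{rem:c}).

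\xhdr{Potential Functions and Dynamics}
Potentials that are sums over groups were used in \cite{KL,EGM} to find stable outcomes for small coalitions, and Kleinberg and Ligett showed that such potentials must grow exponentially once $k\ge5$. Our upper bounds use potentials of this kind, tuned to the measure of welfare. Superpolynomially long sequences of deviations were constructed in \cite{DMC} and by Bermond et al.~\cite{BCDM}. Their central step, in which four nodes join a group and just overtake the groups they left, also drives our first relay. These results concern the time needed to reach stability, and do not limit the quality of the best stable outcome.

\xhdr{Greedy Partitions and Gadgets}
Repeatedly removing a largest set of mutual friends gives a network that is $k$-stable for all $k$ \cite{KL}. Dessmark et al.~\cite{DJLLP} analyze this greedy rule as an approximation algorithm for clique partitioning. The instances to which we apply the forcing theorem are variants of the familiar triangular and geometric bad examples for greedy rules; the geometric kind underlies the lower bound for $k=n$ in \cite{KL}. Passing Boolean signals through local optimality conditions is a standard idea in the study of local search \cite{SY}, and the use of low-degree polynomials as sets with small intersections is also standard \cite{NW}.

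\section{Stable networks and stable partitions}\label{sec:partitions}

A {\em clique} is a set of mutual friends. A {\em partition} always means a partition of the nodes into cliques, which we call {\em groups}. The {\em level} of a node is the size of its group.

A {\em move} is a pair $(C,T)$, where $C$ is a group or the empty set and $T$ is a nonempty set disjoint from $C$, such that $C\cup T$ is a clique and every node of $T$ has level less than $|C|+|T|$. Performing the move takes the nodes of $T$ out of their groups and adds them to $C$. A partition is a {\em $\kappa$-equilibrium} if it has no move with $|T|\le\kappa$. This is the stability notion for the coloring game in \cite{DMC,BCDM}.

In a network, joining a group requires the cooperation of one of its members. We therefore call a move {\em $k$-feasible} if $|T|\le k-1$, or if $C=\emptyset$ and $|T|=k$.

\begin{lemma}\label{lem:net}
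Let $k\ge2$. A partition is the set of components of some $k$-stable network if and only if it has no $k$-feasible move. The components of every $k$-stable network form such a partition, and in particular a $(k-1)$-equilibrium.
\end{lemma}

\begin{proof}
The components of a $k$-stable network are cliques, since a node with utility $-\infty$ would delete all its edges. A $k$-feasible move $(C,T)$ would give a profitable defection by $T$ together with one node of $C$ (if $C\neq\emptyset$), in which the nodes of $T$ delete all their other edges.

Conversely, take a partition with no $k$-feasible move and put a complete graph on each group. Suppose a set $S$ defects profitably and ends up in the component $K$. Each node of $S$ is a friend of all other nodes of $K$. Edges between non-defectors are unchanged, so $K$ is the union of $S$ and some whole groups, each of which meets $S$. If there are no such groups, $(\emptyset,S)$ is a $k$-feasible move. If there is exactly one, say $C$, then $(C,S\setminus C)$ is a $k$-feasible move. If there are at least two, a defector from the smaller of two of them can move alone to the other. Each case is a contradiction.
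\end{proof}

Two nodes are {\em twins} if they are friends and have the same other friends. By moving one node from a group to a group that is at least as large, we get the following.

\begin{observation}\label{obs:merge}
In a $1$-equilibrium, no clique contains two different groups, and twins belong to the same group.
\end{observation}

For a function $F$ on the nonnegative integers with $F(0)=0$, write $f(s)=F(s)-F(s-1)$, and write $F(\Pi)=\sum_{C\in\Pi}F(|C|)$ for a collection of groups $\Pi$.

\begin{lemma}\label{lem:pot}
If $f$ is nondecreasing, some partition maximizing $F(\Pi)$ has no move $(C,T)$ whose sizes $s=|C|$ and $r=|T|$ satisfy
\begin{equation}\label{eq:pot}
f(s+1)+\dots+f(s+r)\ \ge\ r\,f(s+r-1).
\end{equation}
This inequality always holds for $r\le2$, and it holds for $r=3$ if $f$ is convex.
\end{lemma}

\begin{proof}
Among the maximizers, choose one whose decreasing list of group sizes is lexicographically largest. A move creates a group of size $s+r$ and alters only smaller groups, so it increases this list. Removing the nodes of $T$ from their groups costs at most $f(s+r-1)$ each, and adding them to $C$ gains the left side of \eqref{eq:pot}. So a move satisfying \eqref{eq:pot} would contradict our choice. The last sentence of the lemma is immediate.
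\end{proof}

\section{Relays}\label{sec:relays}

Throughout this section and the next, $\kappa\in\{3,4\}$.

\subsection{Machines}

A {\em machine} has a set of {\em hosts}, each with a sign $+$ or $-$. Each host owns a nonempty private set of nodes, its {\em anchor}. The other nodes of the machine are {\em tokens}. A token is attached either to two hosts of opposite signs, or to a single host of sign $+$. Tokens of the second kind are {\em terminals}; all other nodes of the machine are {\em internal}. The {\em territory} of a host consists of its anchor and its tokens, and its {\em capacity} is the size of its territory.

An instance {\em contains} the machine if every territory is a clique, and no internal node has a friend outside the territories in which it lies. Terminals may have arbitrary further friends.

In a $1$-equilibrium of such an instance, each anchor is a set of twins, so it lies in one group, which is a subset of the territory. We call this the group of the host, call its size the level of the host, and say that the host {\em holds} the tokens in it.

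\begin{lemma}\label{lem:host}
In a $1$-equilibrium, every group containing an internal node is the group of a host.
\end{lemma}

\begin{proof}
Suppose a group $K$ has no anchor node but contains a token attached to hosts $X$ and $X'$, of signs $+$ and $-$ respectively. Every node of $K$ is a token of $X$ or of $X'$. Suppose $u\in K$ is not attached to $X'$ and $u'\in K$ is not attached to $X$. Then $u'$ is attached to $X'$, so it is internal and shares some third host with its friend $u$. The sign of this host is opposite to those of both $X$ and $X'$, which is impossible. Hence $K$ lies in one territory. That territory also contains the group of its host, contradicting Observation~\ref{obs:merge}.
\end{proof}

We reason about $\kappa$-equilibria using one rule. Let $T$ be a set of at most $\kappa$ tokens of a host $X$. Suppose the group of $X$ has at least $h-|T|$ nodes outside $T$, and every token of $T$ not held by $X$ has level less than $h$. Then $X$ holds all of $T$, since otherwise the missing tokens would have a move. We say that $X$ {\em captures $T$ at level $h$}. By Lemma~\ref{lem:host}, an internal token not held by $X$ is held by its other host, so it suffices to bound the level of that host.

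\begin{definition}\label{def:relay}
A {\em $\kappa$-relay with reach $D$} is a machine whose terminals are divided into {\em inputs} and {\em outputs}, with no output sharing its host with another terminal, such that the following hold in every $\kappa$-equilibrium of every instance containing it.
\begin{itemize}
\item[$(+)$] If all inputs are held by their hosts, then each output is held by its host or has level greater than $D$.
\item[$(-)$] If no input is held by its host, then each output that is held by its host has level at most $\kappa-1$.
\end{itemize}
We call these two situations {\em phase $+$} and {\em phase $-$}. The relay has {\em window} $[a,b]$ if the host of each input has an anchor of at least $a$ nodes, and all hosts have capacity at most $b$.
\end{definition}

So a relay normally keeps its outputs away from all outside groups of size up to $D$. When its inputs are taken from it, the outputs are left in such small groups that $\kappa$ of them can profitably start a new one.

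\subsection{Wires}

A {\em stage of height $h$} is a pair of hosts of opposite signs that share a {\em cross} token. A stage may have a {\em parent} of height $h+1$. In that case each of its hosts shares a token with the host of opposite sign in the parent; this is the {\em upper} token of the former host and a {\em lower} token of the latter. A stage without a parent is a {\em root}. It has a second cross token in place of upper tokens, and exactly one child. The anchors are sized so that both hosts have capacity exactly $h$. In our constructions these hosts have at most $\kappa$ tokens, and fewer than $h$. A {\em wire} is a sequence of stages, each the only child of the one before.

To {\em substitute} a new host $X$ into a stage, we delete the host of the same sign, with its anchor, and attach its tokens to $X$ instead. One host may be substituted into several stages. A stage with no substitution is {\em plain}.

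A {\em source} is a host of sign $+$ with two inputs and an anchor of some size $y$, substituted into $d$ roots of heights $y+3i+1$ for $i=1,\dots,d$. Its capacity is $y+3d+2$. We require that the children and grandchildren of these roots be plain, and that all lower tokens of the children lead to the grandchildren.

Fix a $\kappa$-equilibrium in phase $+$ or $-$. Call a host a {\em winner} if its sign is that of the phase, and a {\em loser} otherwise. A stage of height $h$ is {\em settled} if its winner holds all of its own upper, cross and lower tokens in this stage, and its loser has level at most $h-2$.

\begin{lemma}\label{lem:wire}
(a) Suppose a plain stage of height $h$ has a settled parent, and each lower token of its winner has its other host at level at most $h-1$. Then the stage is settled. The condition on lower tokens holds automatically when they all lead to plain stages.

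(b) The roots of a source are settled.
\end{lemma}

\begin{proof}
(a) The parent's loser has level at most $h-1$. So does the loser of the stage itself, since its upper token is held by the parent's winner. Thus the winner captures all its tokens at level $h$. The loser lacks both its upper and its cross token, and so has level at most $h-2$.

(b) Let $Y$ be the source, and write $h=y+3i+1$ for the height of the $i$th root. In phase $+$, $Y$ holds both inputs. For $i=1,\dots,d$ in turn, it captures its three tokens in the $i$th root at level $y+2+3i=h+1$. The loser of that root lacks two cross tokens, so the root is settled.

In phase $-$ we take $i=d,\dots,1$ in turn, knowing that $Y$ holds no input and no token of a root with larger index. Its level is then at most $y+3i=h-1$. So the winner of the $i$th root captures its three tokens at level $h$, and $Y$ has level at most $h-3$. The root is settled, and by (a) so is its child, whose winner holds the remaining token of $Y$ in this root.
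\end{proof}

\subsection{A relay for $4$-equilibria}

When $\kappa=4$ a host can have two lower tokens, so wires can branch.

\begin{lemma}\label{lem:four}
Let $M,D,a$ be positive integers with $a\ge D+3+\log_2M$. There is a $4$-relay with two inputs, $M$ outputs, reach $D$, window $[a,a+5]$, and $O(Ma^2)$ nodes.
\end{lemma}

\begin{proof}
Take a source with anchor size $a$ and a single root, whose child has height $a+3$. Starting from this child, give each stage one or two children so that there are exactly $M$ stages of height $D+4$. Continue each of these as a wire down to height $4$. For each of the $M$ wires, add a host $X$ of sign $+$ with an anchor of size $2$, one output, and tokens $z_1,\dots,z_D$. The token $z_i$ is an additional lower token of the wire's host of sign $-$ at height $i+4$. That host has four tokens, and its anchor is sized so that its capacity is $i+4$.

In phase $+$, Lemma~\ref{lem:wire} shows that all stages are settled. The loser at height $i+4$ holds none of its tokens except possibly $z_i$, so it has level at most $i+1$. Hence for $i=1,\dots,D$ in turn, $X$ captures $z_i$ at level $i+2$. It then captures its output unless the output has level greater than $D$.

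In phase $-$, all stages of height above $D+4$ are settled. Take $i=D,\dots,1$ in turn, knowing that $X$ holds none of $z_{i+1},\dots,z_D$. Then $X$ has level at most $i+3$, so the stage of height $i+4$ is settled by Lemma~\ref{lem:wire}(a), and its winner holds $z_i$. We conclude that $X$ has level at most $3$.
\end{proof}

\subsection{A relay for $3$-equilibria}

For $\kappa=3$ we cannot branch in this way. Instead we use a chain of hosts whose levels vary over long ranges, each range lying one step below the previous one. Each of these hosts is driven across its range by $d$ wires. Only one of the wires ends there, and the others go on to drive the next host. This reuse keeps the number of inputs constant.

\begin{lemma}\label{lem:three}
For every integer $d\ge3$ there is a $3$-relay with $59$ inputs, one output, reach $3d$, window $[28d,35d]$, and $O(d^3)$ nodes.
\end{lemma}

\begin{proof}
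Let $A=28d+1$. Take $29$ sources, each with anchor size $A+3d$ and $d$ roots. Number the $29d$ roots arbitrarily by $\omega=2-d,\dots,A$, and extend root $\omega$ to a wire that ends at height $\max(\omega,1)+3$.

Add hosts $X_1,\dots,X_A$, where $X_e$ has an anchor of size $e$ and has sign $+$ exactly when $e$ is odd. For $i=1,\dots,d$, substitute $X_e$ into the stage of height $e+3i$ of wire $e-i+1$; we call this the $i$th stage of $X_e$. It is the last stage of its wire exactly when $i=1$, so $X_e$ receives $3d-1$ tokens in this way. Finally add tokens $z_0,\dots,z_A$, and attach $z_{e-1}$ and $z_e$ to $X_e$. The terminal $z_A$ is an input and $z_0$ is the output.

The capacity of $X_e$ is $e+3d+1$, and that of a source is $34d+3\le35d$. The claims about the window, the inputs and the size follow. In wire $\omega$, the stage of $X_e$ has height $4e-3\omega+3$. These heights increase with $e$ in steps of four, and are at least four below the root. In particular the requirement on sources is met.

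Fix a $3$-equilibrium in one of the two phases. Consider the statement
\begin{quote}
$(*_e)$ \ If $X_e$ is a loser, it does not hold $z_e$. If it is a winner, then it holds $z_e$ or $z_e$ has level at most $e+2$.
\end{quote}
Since $A$ is odd, $(*_A)$ is true. Assume $(*_e)$, and assume that all stages of $X_{e+1},\dots,X_A$ are settled. We show that the stages of $X_e$ are settled, and that $(*_{e-1})$ holds if $e>1$. Write $h=e+3i$ for the height of the $i$th stage of $X_e$, and refer to stages of its wire by their heights. Stage $h+2$ is settled, by Lemma~\ref{lem:wire} applied downward from the nearest non-plain stage above it.

{\em Suppose $X_e$ is a winner.} Take $i=1,\dots,d$ in turn. The loser of stage $h$ has capacity $h$, so stage $h+1$ is settled by Lemma~\ref{lem:wire}(a). Therefore the losers of stages $h+1$ and $h$ have level at most $h-1$, as does the loser of stage $h-1$ if it exists. For $i=1$, $X_e$ captures its two tokens in the stage together with $z_e$ at level $h=e+3$. For $i>1$, its anchor and the tokens already captured account for $h-3$ nodes, so it captures its three tokens in the stage at level $h$. In both cases the loser of stage $h$ lacks its upper and cross tokens, and the stage is settled.

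Thus the group of $X_e$ has $e+3d$ nodes other than $z_{e-1}$. If $e>1$, then $X_{e-1}$ has capacity $e+3d$, so $X_e$ captures $z_{e-1}$, which gives $(*_{e-1})$. If $e=1$, then $X_1$ captures the output unless its level exceeds $3d$.

{\em Suppose $X_e$ is a loser.} Take $i=d,\dots,1$ in turn, knowing that $X_e$ holds neither $z_e$ nor any token of its stages with larger index. Counting $z_{e-1}$, its level is at most $e+(3i-1)+1=h$. So stage $h+1$ is settled by Lemma~\ref{lem:wire}(a). Hence $X_e$ lacks its upper token in stage $h$, and has level at most $h-1$. The winner of stage $h$ now captures all its tokens at level $h$. Then $X_e$ has level at most $h-2$, and stage $h$ is settled. If $i>1$, stages $h-1$ and $h-2$ are plain, so stage $h-1$ is settled and $X_e$ lacks its lower token too. Thus $X_e$ holds no token of its $i$th stage. At the end we find that $X_e$ has level at most $e+1$. This gives $(*_{e-1})$ if $e>1$, and shows that $X_1$ has level at most $2$ if $e=1$.

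Since $X_1$ is a winner in phase $+$ and a loser in phase $-$, both properties of a relay hold.
\end{proof}

\section{Forcing large groups}\label{sec:force}

Let $B$ be an instance with $n_0$ nodes, and let $P_1,\dots,P_p$ be the partition of $B$ that we wish to force. We call these cliques {\em parts}, and write $V_t=P_t\cup\dots\cup P_p$. A {\em rival} of $P_t$ is a clique in $V_t$ that meets $P_t$ but is not contained in it. Once the earlier parts have formed, the rivals are what stands in the way of $P_t$.

We will test whether $P_t$ has formed by trying to attract a small piece of it, its {\em handle}. If this succeeds, we break up the rivals by attracting certain sets of nodes, called {\em bags}, into new groups. The {\em weight} of a bag is the number of auxiliary nodes in the group that attracts it.

\begin{definition}\label{def:plan}
A {\em $\kappa$-plan} for $P_1,\dots,P_p$ consists of the following data.
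\begin{itemize}
\item For each $t$, positive integers $a_t,\delta_t,M_t,D_t$ and a handle $W_t\subseteq P_t$ consisting of $2\delta_t$ twins.
\item An ordered family of disjoint bags, each a nonempty set of twins that avoids all handles. Each bag $\beta$ with $|\beta|\ge2$ has a {\em home}: a set of at least $|\beta|$ twins of its members, all lying in earlier bags.
\item Integer weights $\lambda_t(\beta)\ge0$ with $\sum_\beta\lambda_t(\beta)\le M_t$. We say that $t$ {\em uses} $\beta$ if $\lambda_t(\beta)>0$. In that case $\beta\subseteq V_t$ and $4\le\lambda_t(\beta)\le D_t-|\beta|$, and moreover $\lambda_t(\beta)\ge|\beta|+p+4$ if $|\beta|\ge2$.
\end{itemize}
The following must hold for every $t$.
\begin{itemize}
\item[(P1)] If $\kappa=4$, all bags are single nodes, $a_t\ge D_t+3+\log_2M_t$, and $\delta_t\ge5+6\log_2D_t$. If $\kappa=3$, then $a_t=28d_t$ and $\delta_t=7d_t$ for an integer $d_t\ge\max(D_t,9M_t)$.
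\item[(P2)] We have $a_t\ge3\delta_t$ and $|P_t|\ge a_t+4\delta_t$, and every rival of $P_t$ has at most $a_t-\delta_t$ nodes.
\item[(P3)] The nodes of $P_t\setminus W_t$ can be listed as $v_0,v_1,\dots$ with two properties. If $v_i$ lies in a bag $\beta$ used by $t$, then $\lambda_t(\beta)+|\beta|\le i$. And every rival $K$ of $P_t$ containing $v_i$ either has $|K|\le i$ or meets a bag with $\lambda_t(\beta)\ge|K|$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:force}
Suppose $P_1,\dots,P_p$ has a $\kappa$-plan, and let $q\ge n_0$ be prime. There is an instance consisting of $q^2$ disjoint copies of $B$ and at most $q\cdot n_0^{O(1)}$ auxiliary nodes with the following property. In every $\kappa$-equilibrium, every copy of every $P_t$ is a group, and all other groups have at most $n_0$ nodes.
\end{theorem}

The exponent is an absolute constant. So by taking $q$ polynomially large in $n_0$, we can make the auxiliary nodes negligible. The rest of this section proves the theorem.

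\xhdr{The Construction}
Index the copies by the $q^2$ affine functions $j:\mathbb F_q\to\mathbb F_q$, and write $Q^j$ for the set in copy $j$ corresponding to a set $Q$ in $B$. A {\em label} is a pair $(i,\alpha)\in\mathbb F_q^2$. It {\em lies on} $j$ if $j(i)=\alpha$. At most one label lies on two given distinct copies. Two labels are {\em consistent} if they are equal or have different first coordinates.

For each $t$ and each bag $\beta$ used by $t$, write $\lambda_t(\beta)=s_1+\dots+s_\ell$ as follows. If $|\beta|\ge2$, all $s_i$ equal $1$. If $|\beta|=1$, let $s_i=\max(1,\lfloor x/2\rfloor)$, where $x=s_1+\dots+s_{i-1}$, and reduce the last term if necessary. In the second case $s_1=\dots=s_4=1$, and the partial sums grow by a factor of at least $4/3$ until the last step, so $\ell\le2+3\log_2D_t$. By (P1) we always have $\ell\le\delta_t\le q$, so we can regard $1,\dots,\ell$ as distinct elements of $\mathbb F_q$. The auxiliary nodes are of three kinds.
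\begin{itemize}
\item {\em Ballast.} For each such pair $(t,\beta)$, each $i\le\ell$ and each $\alpha\in\mathbb F_q$, there is a {\em block} of $s_i$ ballast nodes of $(t,\beta)$, all with label $(i,\alpha)$.
\item {\em Relays.} For each $t$ and each label that occurs on its ballast, there is a $\kappa$-relay with reach $D_t$ and window $[a_t,a_t+\delta_t]$. Its outputs are all the ballast nodes of $t$ with that label. Its inputs are new nodes, which receive the same label. For $\kappa=4$ we use Lemma~\ref{lem:four}. For $\kappa=3$ we use a disjoint union of relays from Lemma~\ref{lem:three} with $d=d_t$, one for each output.
\item {\em Selectors.} For each $t$ there is a set $S_t$ of $a_t-\delta_t$ nodes.
\end{itemize}
Besides the friendships within each copy of $B$ and within each territory, we add the following. All other pairs are enemies.
\begin{itemize}
\item Ballast nodes of the same pair $(t,\beta)$ with consistent labels are friends. Those whose label lies on $j$ are friends of all nodes of $\beta^j$.
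\item Inputs of the same $t$ with consistent labels are friends. Those whose label lies on $j$ are friends of all nodes of $W_t^j$.
\item The nodes of $S_t$ are friends of each other, of all inputs of $t$, and of all nodes of $W_t^j$ for every $j$.
\end{itemize}
There are at most $qn_0^2$ relays, each of size polynomial in $n_0$, which gives the bound on auxiliary nodes. A clique contains inputs of $t$ with at most one label for each first coordinate. Their number is at most $2(2+3\log_2D_t)$ if $\kappa=4$ and at most $59M_t$ if $\kappa=3$. In either case, {\em a clique contains at most $\delta_t$ inputs of $t$}.

\xhdr{The Selectors}
Fix a $\kappa$-equilibrium. Each of the sets $S_t$ and $W_t^j$ consists of twins, and so is not split among groups. We say that $t$ is {\em active on $j$} if $S_t$ and $W_t^j$ are in the same group. This happens for at most one $j$. If it happens for none, $t$ is {\em idle}.

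\begin{claim}\label{cl:sel}
If $t$ is active on $j$, its inputs with labels on $j$ are in the group of $S_t$, and its other inputs are held by their hosts. If $t$ is idle, all its inputs are held by their hosts.
\end{claim}

\begin{proof}
Consider an input of $t$ that is not held by its host. By Lemma~\ref{lem:host}, its group consists of at most $\delta_t$ inputs, possibly $S_t$, and possibly one copy of $W_t$. Unless both of the latter are present, its level is at most $\max(a_t,3\delta_t)=a_t$, and its host would capture it. So $t$ is active on some $j$, the input is in the group of $S_t$, and its label lies on $j$.

Conversely, if $t$ is active on $j$, the group of $S_t$ has at least $a_t+\delta_t$ nodes. This is at least the capacity of any host in the relays of $t$. An input with label on $j$ is a friend of the whole group, and so cannot remain with its host.
\end{proof}

Thus a relay of $t$ is in phase $-$ if $t$ is active on a copy on which its label lies, and is in phase $+$ otherwise.

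\xhdr{The Ballast}
A {\em ballast group} of $(t,\beta)$ is a group that contains a ballast node of $(t,\beta)$ and is not the group of a host. By Lemma~\ref{lem:host}, it consists of at most $\lambda_t(\beta)$ such nodes, and possibly some nodes of one copy of $\beta$. Its size is at most $\lambda_t(\beta)+|\beta|\le D_t$. Hence every output of a relay in phase $+$ is held by its host. In particular, an idle $t$ has no ballast groups.

\begin{claim}\label{cl:bal}
Suppose $t$ is active on $j$ and uses $\beta$. Let $Z$ be the set of the $\lambda_t(\beta)$ ballast nodes of $(t,\beta)$ whose labels lie on $j$. Then $(t,\beta)$ has exactly one ballast group $K$, and $Z\subseteq K\subseteq Z\cup\beta^j$.
\end{claim}

\begin{proof}
We use induction along the order of the bags, for all $t$ simultaneously. The ballast nodes of $(t,\beta)$ outside $Z$ are held by their hosts. Call a ballast group of $(t,\beta)$ {\em stray} if it meets a copy $j'\ne j$. The ballast nodes of a stray group have labels on both $j$ and $j'$, so they lie in a single block. Any other ballast group is a subset of the clique $Z\cup\beta^j$, so there is at most one. Call it $K$, and put $K=\emptyset$ if there is none. It suffices to prove $Z\subseteq K$.

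Call a node of $Z$ {\em available} if it lies in $K$ or has level at most $\kappa-1$. By property $(-)$ of relays, every node of $Z$ is available unless it lies in a stray group of size at least $3$. Any $\kappa$ available nodes must all lie in $K$, since otherwise those outside $K$ could move to $K$ together. This argument also applies when $K=\emptyset$.

Suppose first that $|\beta|=1$. A stray group meeting the $i$th block of $Z$ has at most $s_i+1$ nodes. The first four blocks are therefore available single nodes, and lie in $K$. Suppose $K$ contains the first $i-1$ blocks, of total size $x\ge4$. A node of the $i$th block outside $K$ would have level at most $\max(\kappa-1,s_i+1)\le x$, and could move to $K$. So $K$ contains every block of $Z$.

Now suppose $|\beta|\ge2$, so that each stray group has exactly one ballast node. Call a copy {\em busy} if some index is active on it. Consider a stray group meeting a copy $j'$ that is not busy. By the induction hypothesis, no node of the home of $\beta$ in copy $j'$ is in any ballast group. These nodes are not in handles, so their groups lie inside copy $j'$. Since they are twins in $B$, they all lie in one such group $C$, and $|C|\ge|\beta|$. If the stray group contained two nodes of $\beta^{j'}$, they would have level at most $|\beta|+1$ and could move to $C$ together. So the stray group has size $2$.

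There are at most $p$ busy copies, and the stray groups meeting any one of them contain at most one node of $Z$ in total. Hence at least $\lambda_t(\beta)-p\ge|\beta|+4$ nodes of $Z$ are available, and they all lie in $K$. Now $K$ is larger than every stray group, so it contains the rest of $Z$ as well.
\end{proof}

\xhdr{The Parts}
We now show that no selector can remain active.

\begin{claim}\label{cl:parts}
Every $t$ is idle, and $P_t^j$ is a group for every $j$.
\end{claim}

\begin{proof}
We use induction on $t$. The earlier parts are groups and the earlier indices are idle. The handles of later indices, and the bags they use, avoid $P_t$. Together with Claim~\ref{cl:sel}, this leaves four possibilities for the group of a node of $P_t^j$: a subset of $P_t^j$, a copy of a rival of $P_t$, a ballast group of $t$, or (for a handle node) the group of $S_t$. At most one group is a subset of $P_t^j$. Call it $K$, with $K=\emptyset$ if there is none.

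Suppose $t$ is active on $j$, and list $P_t^j\setminus W_t^j$ as in (P3). If some listed node is outside $K$, let $v_i$ be the first, so that $|K|\ge i$. We claim that $v_i$ has level at most $i$. If it is in a ballast group, this follows from the first property in (P3). If it is in a rival with more than $i$ nodes, then this rival has a node in some $\beta^j$ with $\lambda_t(\beta)$ at least the size of the rival. That node could move to the ballast group given by Claim~\ref{cl:bal}, which is impossible. So $v_i$ has level at most $i\le|K|$ and can move to $K$, a contradiction. Therefore
\[ |K|\ \ge\ |P_t|-2\delta_t\ \ge\ a_t+2\delta_t. \]
But the group of $S_t$ has at most $(a_t-\delta_t)+\delta_t+2\delta_t=a_t+2\delta_t$ nodes, so a node of $W_t^j$ can move to $K$. This contradiction shows that $t$ is idle.

By Claim~\ref{cl:sel}, $S_t$ is now a group by itself. For every $j$, the nodes of $W_t^j$ must have level greater than $a_t-\delta_t$, or they could move to $S_t$. By (P2) they are not in a rival. So they lie in $K$, and $K$ is larger than every rival. Since $t$ has no ballast groups, any node of $P_t^j\setminus K$ could move to $K$. Hence $K=P_t^j$.
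\end{proof}

The remaining groups are the sets $S_t$ and the groups of hosts. Each has at most $a_t+\delta_t\le n_0$ nodes for the corresponding $t$. This completes the proof of Theorem~\ref{thm:force}.

\section{Social Welfare: Total Utility}\label{sec:utility}

The total utility of a partition is $U(\Pi)=\sum_{C\in\Pi}|C|(|C|-1)$.

\subsection{$4$-stability}

\begin{theorem}\label{thm:u4}
For $k=4$, the price of stability for total utility is exactly $6/5$. Moreover, some $4$-stable network has total utility within $8n/3$ of the optimum.
\end{theorem}

\begin{proof}
The lower bound is the example of \cite{KL}. Take a clique of four nodes and put each of them in a triangle with two new nodes. The triangles have total utility $24$. In a $4$-stable network the four-node clique must be a component, so the total utility is at most $20$.

For the upper bound let $f(s)=\max(s-1,3s-7)$. Then $F(0)=F(1)=0$, and $F(s)=(3s^2-11s+12)/2$ for $s\ge2$. The function $f$ is increasing and convex, and $f(1)+\dots+f(4)=8=4f(3)$. So \eqref{eq:pot} holds for every $4$-feasible move. By Lemmas~\ref{lem:net} and~\ref{lem:pot}, some maximizer $\Pi$ of $F$ is the set of components of a $4$-stable network. Let $\Pi^*$ maximize $U$.

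Let $\Pi_0$ consist of the groups of $\Pi$ with at most three nodes, and let $L$ be their union. The quantity $3s(s-1)-2F(s)$ equals $4F(s)$ for $s\le3$, and equals $8s-12\ge5s$ for $s\ge4$. Therefore
\[ 3U(\Pi)\ \ge\ 2F(\Pi)+4F(\Pi_0)+5(n-|L|). \]
We use the maximality of $\Pi$ twice. First, $F(\Pi)\ge F(\Pi^*)$. Second, $F(\Pi_0)\ge\sum_{O\in\Pi^*}F(|O\cap L|)$, since we could repartition $L$ according to $\Pi^*$. This gives
\[ 3U(\Pi)\ \ge\ \sum_{O\in\Pi^*}\Big(2F(|O|)+5|O|+4F(|O\cap L|)-5|O\cap L|\Big). \]
The values of $4F(x)-5x$ at $x=0,1,2,3$ are $0,-5,-6,-3$, and they increase from there on. So the term of a group $O$ with $m\ge2$ nodes is at least
\[ 3m^2-6m+6\ =\ \tfrac52m(m-1)+\tfrac12(m-3)(m-4)\ \ge\ \tfrac52m(m-1). \]
The term of a single node is nonnegative. Hence $U(\Pi)\ge\frac56U(\Pi^*)$.

Finally, $0\le3s(s-1)-2F(s)\le8s$ for all $s$, so $3U(\Pi)\ge2F(\Pi)\ge2F(\Pi^*)\ge3U(\Pi^*)-8n$.
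\end{proof}

\subsection{$k$-stability for $k\ge5$}

\begin{theorem}\label{thm:u5}
For every $k\ge5$, the price of stability for total utility is exactly $2$. There are arbitrarily large instances in which the optimum exceeds the total utility of every $4$-equilibrium by a factor of $2-n^{-\Omega(1)}$.
\end{theorem}

\begin{proof}
We recall the upper bound from \cite{KL}. Take an $n$-stable network and a group of $m$ nodes in an optimal partition. The $i$th lowest level among these nodes is at least $i$, since otherwise the lowest $i$ of them would form a group. So their utilities sum to at least $m(m-1)/2$.

By Lemma~\ref{lem:net}, it remains to prove the statement about $4$-equilibria. Let $m$ be large and let $\delta=5+6\lceil\log_2(m+4)\rceil$. The instance $B$ has $m^2$ disjoint cliques called {\em rows}, each with nodes numbered $1,\dots,m$. The row nodes numbered $i$ form {\em layer} $i$. Divide layer $i$ into $\lceil m^2/i\rceil$ sets of at most $i$ nodes. Pad each set with new nodes to size $i+7\delta$, and make it a clique. There are no other friendships. The padded cliques, in order of nonincreasing layer, are the parts $P_1,\dots,P_p$.

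We give a $4$-plan. Each row node is a bag. For a part $P_t$ in layer $i$, let the handle be any $2\delta$ of its padding nodes, and let $t$ use exactly the row nodes of $V_t\setminus P_t$, each with weight $i+3$. Put
\[ \delta_t=\delta,\qquad a_t=i+3\delta,\qquad D_t=i+4,\qquad M_t=m^5. \]
Condition (P1) holds by the choice of $\delta$. A rival of $P_t$ lies in one row, and within layers $1,\dots,i$, so it has at most $i$ nodes. Since $|P_t|=a_t+4\delta$, this gives (P2). No node of $P_t$ is used by $t$, and every rival contains a node of weight $i+3$, so any listing satisfies (P3).

In one copy of $B$, the rows give total utility $m^3(m-1)$, while the parts give at most
\[ \sum_{i=1}^m\Big(\frac{m^2}{i}+1\Big)(i+7\delta)^2\ =\ \frac{m^4}{2}+O(m^3\log m). \]
Apply Theorem~\ref{thm:force}. In any $4$-equilibrium the auxiliary nodes have total utility at most $q\cdot n_0^{O(1)}$, which is at most $q^2$ for a suitable prime $q=m^{O(1)}$. So every $4$-equilibrium has total utility at most $q^2(m^4/2+O(m^3\log m))$, whereas the optimum is at least $q^2m^3(m-1)$. The ratio is at least $2-O((\log m)/m)$, and $n=m^{O(1)}$.
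\end{proof}

\begin{remark}\label{rem:u}
Lemma~\ref{lem:pot} with $f(s)=s-1$ shows that some partition of maximum total utility is a $3$-equilibrium. So for $\kappa$-equilibria of the coloring game, the price of stability for total utility is $1$ when $\kappa\le3$ and $2$ when $\kappa\ge4$.
\end{remark}

\section{Social Welfare: Number of Components}\label{sec:components}

\subsection{$3$-stability}

\begin{theorem}\label{thm:c3}
For $k=3$, the price of stability for the number of components is exactly $4/3$.
\end{theorem}

\begin{proof}
The lower bound appears in \cite{KL}. Take a triangle of friends and give each of its nodes one private friend. Then $\chi(H)=3$, but a $3$-stable network has the triangle as a component, and hence has four components.

For the upper bound let $F(1)=-2$, and $F(s)=-3$ for $s\ge2$. Then $f$ takes the values $-2,-1,0,0,\dots$, and $f(1)+f(2)+f(3)=3f(2)$. So \eqref{eq:pot} holds for every $3$-feasible move, and some maximizer of $F$ is the set of components of a $3$-stable network. Say it has $x$ singleton groups and $y$ larger groups. Comparing it with an optimal coloring of $H$ gives $2x+3y\le3\chi(H)$. The singletons are mutual enemies by Observation~\ref{obs:merge}, so $x\le\chi(H)$. Adding the two inequalities gives $3(x+y)\le4\chi(H)$.
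\end{proof}

\subsection{$k$-stability for $k\ge4$}

Here we must use the relay for $3$-equilibria, so the total weight of the bags used for a part can only be proportional to the size of the part. We achieve this by giving small weights to small bags. They are drawn out of a rival only once it has lost its larger bags.

\begin{theorem}\label{thm:c4}
For every $k\ge4$, the price of stability for the number of components is $\Theta(\log n)$. There are instances with at most $n$ nodes in which every $3$-equilibrium has $\Omega(\log n)\cdot\chi(H)$ groups.
\end{theorem}

\begin{proof}
Kleinberg and Ligett \cite{KL} show that every instance has a network with $O(\log n)\cdot\chi(H)$ components that is $k$-stable for all $k$. By Lemma~\ref{lem:net}, it remains to prove the statement about $3$-equilibria.

{\em The instance.} Let $p\ge2$, let $c=1800$, and put $n_t=4^{2p+1-t}$ and $d_t=cn_t$ for $t=1,\dots,p$. The instance $B$ is an array of {\em cells}, with rows $0,1,\dots,56c$ and columns $1,\dots,p$. In column $t$, the cell in row $0$ has $14d_t$ nodes and each other cell has $n_t$ nodes. Two nodes are friends exactly when they share a row or a column. So each cell is a set of twins, and every clique lies in one row or one column.

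Let $P_t$ be column $t$, and let $W_t$ be its cell in row $0$. Put $a_t=28d_t$ and $\delta_t=7d_t$. Then $|P_t|\ge56d_t=a_t+4\delta_t$. A rival of $P_t$ has at most $\frac43\cdot14d_t$ nodes if it lies in row $0$, and at most $\frac43n_t$ nodes otherwise. Both bounds are below $a_t-\delta_t=21d_t$, so (P2) holds.

{\em The bags.} All bags lie in rows $1,\dots,9$. Let $b$ be the power of two with $p\le b<2p$; then $b^3\le4^{p+1}\le n_u$ for every column $u$. In each cell of these rows in column $u$, number the nodes $1,\dots,n_u$. The bags of the cell are the single nodes $1,\dots,b$ and the intervals $\{y+1,\dots,2y\}$ for $y=b,2b,\dots,n_u/2$. The home of such an interval is $\{1,\dots,y\}$. Let $\last(\beta)$ be the largest number in $\beta$, and order the bags by this quantity. For a bag $\beta$ in column $u$, set
\[
\lambda_t(\beta)=\begin{cases}
4\last(\beta)&\text{if $u=t$ and $\last(\beta)\ge2$,}\\[2pt]
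\big\lceil4\sqrt{n_u\last(\beta)}\,\big\rceil&\text{if $u>t$,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
A used bag has weight at least $4\last(\beta)\ge4$. If it is an interval, then $|\beta|\ge p$ and its weight is at least $8|\beta|\ge|\beta|+p+4$. We can take $D_t=5n_t$. Summing over the bags of one cell in column $u$ gives
\[ \sum\last(\beta)\le b^2+2n_u\le3n_u,\qquad \sum\sqrt{\last(\beta)}\le b^{3/2}+4\sqrt{n_u}\le5\sqrt{n_u}. \]
Since $\lceil4z\rceil\le5z$ for $z\ge1$, the total weight used by $t$ is at most $9(12n_t+25\sum_{u>t}n_u)\le200n_t$. We take $M_t=200n_t$, and (P1) holds for $\kappa=3$.

{\em The listing.} To verify (P3), list first the $9n_t$ nodes of $P_t$ in rows $1,\dots,9$, in order of their numbers, and then the rest of $P_t\setminus W_t$. If $v_i$ has number $x\ge2$, then $i\ge9(x-1)$. Its bag has $\last(\beta)\le2(x-1)$ and $|\beta|\le x-1$, so $\lambda_t(\beta)+|\beta|\le9(x-1)\le i$. This is the first property.

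For the second, a rival containing some $v_i$ with $i\ge9n_t$ has at most $\frac43n_t\le i$ nodes. So consider a rival $K$ in one of the rows $1,\dots,9$. Let $s=|K|$, and suppose every bag meeting $K$ has $\lambda_t(\beta)<s$. Since $K$ has a node in a later column, $s>4$. A node of $K$ in column $t$ with number $x$ has $x=1$ or $4x<s$, and so $x<s/4$ in either case. A node of $K$ in column $u>t$ with number $x$ has $x\le n_u$ and $4\sqrt{n_ux}<s$. Therefore
\[ s\ \le\ \frac s4+\sum_{u>t}\min\Big(n_u,\ \frac{(s/4)^2}{n_u}\Big)\ \le\ \frac s4+2\cdot\frac43\cdot\frac s4\ =\ \frac{11}{12}\,s. \]
Here we split the sum according to whether $n_u\le s/4$, obtaining two geometric series with ratio $1/4$ and largest term at most $s/4$. This contradiction proves (P3).

{\em Counting components.} Apply Theorem~\ref{thm:force} with a prime $q=n_0^{O(1)}$ large enough that there are at most $q^2$ auxiliary nodes. Using the rows of each copy, and leaving the auxiliary nodes alone, we get $\chi(H)\le(56c+2)q^2$. Every $3$-equilibrium contains all $pq^2$ columns as groups. The ratio is at least $p/(56c+2)$. The instance has $2^{O(p)}$ nodes, so we can take $p=\Omega(\log n)$.
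\end{proof}

\begin{remark}\label{rem:c}
Lemma~\ref{lem:pot} with $F(s)=-1$ for $s\ge1$ shows that some partition into $\chi(H)$ groups is a $2$-equilibrium. So for $\kappa$-equilibria of the coloring game, the price of stability for the number of colors is $1$ when $\kappa\le2$ and $\Theta(\log n)$ when $\kappa\ge3$.
\end{remark}

Theorems~\ref{thm:u4}, \ref{thm:u5}, \ref{thm:c3} and~\ref{thm:c4}, together with the three cases settled in \cite{KL}, prove Theorem~\ref{thm:main}.

\end{document}
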